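\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cost}[1]{\lVert #1\rVert}

\title{Canonical tree structure\\ from weighted separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Carmesin, Diestel, Hundertmark and Stein proved that the $k$-blocks of a finite graph can be distinguished efficiently by a tree-decomposition that is invariant under its automorphisms, and that for robust blocks this can be done for all $k$ at once.

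We give a short, self-contained proof of their theorem in its full form. Pairs of vertices are weighted by their local connectivity. Among the separations of least order between two blocks we select those that split the least total weight. A direct comparison shows that no two of the selected separations cross.
\end{abstract}

\section{Introduction}

The blocks of a connected graph are arranged in a tree, and Tutte~\cite{Tutte} found a similar structure for the 2-separations of a 2-connected graph. At higher connectivity one first has to decide what the pieces should be. Robertson and Seymour~\cite{GMX} chose tangles. Dunwoody and Kr\"on~\cite{DK} chose vertex sets that no small set of vertices can separate. For this second choice, the problem was solved for all finite graphs by Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS}. Our purpose is to give a simpler proof of their result.

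We keep the conventions of~\cite{CDHS}, and otherwise follow~\cite{Diestel}. Throughout, $G$ is a finite graph with vertex set $V$, and $n:=|V|\ge1$. A set $U\sub V$ is \emph{$k$-inseparable} if $|U|>k$ and deleting at most $k$ vertices from $G$ never leaves two vertices of $U$ in different components. The maximal such sets are the \emph{$k$-blocks},\footnote{Most later papers call them $(k+1)$-blocks.} and a \emph{block} is a $k$-block for some~$k$. We write $\kappa(a,b)$ for the least size of an $a$--$b$ separator in~$G$.

A tree-decomposition $(\cT,\cV)$ \emph{distinguishes} two $k$-blocks $a,b$ \emph{efficiently} if they lie in different parts and some edge on the path of $\cT$ between these parts has an adhesion set of size $\kappa(a,b)$. It is \emph{$\Aut(G)$-invariant} if $\Aut(G)$ acts on the tree $\cT$ so that $V_{\alpha(t)}=\alpha(V_t)$ for all automorphisms $\alpha$ and nodes~$t$.

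\begin{thm1}[\cite{CDHS}]
Let $k\ge0$. Then $G$ has an $\Aut(G)$-invariant tree-decomposition, of adhesion at most~$k$, in which any two $k$-blocks are distinguished efficiently.
\end{thm1}

To treat all $k$ together one needs a mild hypothesis on the blocks, called \emph{robustness}, which we recall in Section~\ref{sec:blocks}. Write $(\cT,\cV)\preccurlyeq(\cT',\cV')$ if the first decomposition arises from the second by contracting edges of the tree and taking unions of the corresponding parts.

\begin{thm2}[\cite{CDHS}]
There are $\Aut(G)$-invariant tree-decompositions
$$(\cT_0,\cV_0)\preccurlyeq(\cT_1,\cV_1)\preccurlyeq\cdots$$
of $G$ such that each $(\cT_k,\cV_k)$ has adhesion at most $k$ and distinguishes any two robust $k$-blocks efficiently.
\end{thm2}

Both theorems are cases of a more general result, \cite[Theorems 6.3 and~6.5]{CDHS}, and it is this that we prove. The difficulty is to choose separations of least order between the blocks so that they are nested, and to do so without breaking the symmetry of~$G$.

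In~\cite{CDHS} this is done by two recursions, one inside the other. Diestel, Hundertmark and Lemanczyk~\cite{DHL} extended the method to abstract profiles, and Elbracht, Kneip and Teegen~\cite{EKT1,EKT2} shortened it considerably with their splinter lemmas. These constructions are still recursive: a separation is chosen subject to being nested with those chosen before. The work closest to ours is that of Carmesin and Kurkofka~\cite{CK}, who distinguish the tangles of a graph in one step. They axiomatize the sets of candidate separations as \emph{entanglements}, and select from each the members that cross the fewest separations in entanglements. The separations needed for blocks, however, may lie in no entanglement; see Section~\ref{sec:outlook}.

Our rule is the following. Give two non-adjacent vertices $x,y$ the weight $n^{2\lambda(x,y)}$, where $\lambda(x,y)$ is the least number of other vertices that separate them.
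\begin{quote}\em
Among the separations of least order between two given blocks, select all those for which the pairs of vertices they split have least total weight.
\end{quote}
This choice refers neither to other blocks nor to separations selected for them, and it is plainly invariant. The proof that it gives nested separations looks only at two of them and their four corners. It needs no induction, no profiles or entanglements, and no crossing numbers. Nor does it need the lemma, common to the proofs above, on how a third separation relates to the corners of two crossing ones.

Several of the ideas are old. Uncrossing minimum cuts goes back to Gomory and Hu~\cite{GH}. Refining the order of separations so that the minimal ones become nested is the tie-breaker method of~\cite{GMX} (see also~\cite{vBD}), although those tie-breakers are not invariant. Minimizing an invariant quantity that drops strictly under uncrossing is the strategy of~\cite{CK}. What appears to be new is the weight, and the way in which it deals with robustness.

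Section~\ref{sec:seps} introduces the weight and proves its one basic property. Section~\ref{sec:tree} turns nested separations into tree-decompositions; this is well known, but we include a short proof. The main argument is in Section~\ref{sec:blocks}, at the end of which we deduce Theorems 1 and~2.

\section{Separations and their weights}\label{sec:seps}

A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ such that no edge joins $A\sm B$ to $B\sm A$. It has \emph{sides} $A$ and~$B$, \emph{inverse} $(B,A)$, \emph{separator} $A\cap B$ and \emph{order} $|s|:=|A\cap B|$. It \emph{splits} every set that meets both $A\sm B$ and $B\sm A$. Thus a set of more than $k$ vertices is $k$-inseparable if and only if no separation of order at most $k$ splits it. We call $s$ \emph{proper} if it splits~$V$, and \emph{tight} if each vertex of its separator has neighbours in both $A\sm B$ and $B\sm A$.

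Write $(A,B)\le(C,D)$ if $A\sub C$ and $B\supseteq D$. Two separations $s=(A,B)$ and $t=(C,D)$ are \emph{nested} if $s\le t$ holds after possibly inverting one or both of them; otherwise they \emph{cross}. Their \emph{corners} are the four separations
\begin{align*}
[AC]&:=(A\cap C,\,B\cup D), & [BD]&:=(B\cap D,\,A\cup C),\\
[AD]&:=(A\cap D,\,B\cup C), & [BC]&:=(B\cap C,\,A\cup D).
\end{align*}
Corners in the same row are \emph{opposite}. Counting each vertex on both sides shows that opposite corners $p,q$ satisfy
\begin{equation}\label{eq:mod}
|p|+|q|=|s|+|t|.
\end{equation}

The \emph{weight} of a separation $s=(A,B)$ is
$$w(s):=\sum_{x\in A\sm B}\ \sum_{y\in B\sm A} n^{2\lambda(x,y)},$$
where $\lambda(x,y)$ is the least order of a separation that splits $\{x,y\}$. There are fewer than $n^2$ terms, and $\lambda(x,y)\le|s|$ in each of them. Hence
\begin{equation}\label{eq:bound}
w(s)<n^{2|s|+2}.
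\end{equation}
The \emph{cost} of $s$ is $\cost s:=(|s|,w(s))\in\mathbb Z^2$. Costs are added coordinatewise and compared lexicographically, order first. They are unchanged by inversion and by automorphisms of~$G$.

\begin{lem}\label{lem:corners}
Let $p,q$ be opposite corners of two separations $s,t$.
\begin{enumerate}[\rm (i)]
\item A pair of vertices split by $p$ or $q$ is split by $s$ or~$t$. A pair split by both $p$ and $q$ is split by both $s$ and~$t$.
\item If $s$ is tight and crosses~$t$, then $\cost p+\cost q<\cost s+\cost t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=(A,B)$ and $t=(C,D)$, with sides named so that $p=[AC]$ and $q=[BD]$. Put $P:=(A\sm B)\cap(C\sm D)$ and $Q:=(B\sm A)\cap(D\sm C)$.

(i) A pair split by $p$ has one vertex in $P$ and the other outside $A$ or outside~$C$, so $s$ or $t$ splits it. The same goes for $q$, by symmetry. A pair split by both $p$ and $q$ has one vertex in $P$ and one in~$Q$, so both $s$ and $t$ split it.

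(ii) By \eqref{eq:mod} and~(i), it is enough to find a pair that is split by $s$ but by neither $p$ nor~$q$. There is a vertex $x\in(A\sm B)\cap D$. Indeed, otherwise $D\sub B$ and $A\sm B\sub C\sm D$; tightness then gives $A\cap B\sub C$, and so $s\le t$. Similarly there is a vertex $y\in(B\sm A)\cap C$. The pair $\{x,y\}$ is split by $s$ and avoids $P\cup Q$, as required.
\end{proof}

\section{From nested separations to tree-decompositions}\label{sec:tree}

Deleting an edge from the tree of a tree-decomposition leaves two subtrees. The unions of their parts are the sides of a separation, whose separator is the adhesion set of that edge. The edge is said to \emph{induce} this separation and its inverse.

A \emph{separation system} is a set of proper separations that is closed under inversion. It is \emph{tight} if its members are, and \emph{nested} if no two of them cross. The next lemma is known; compare \cite[(9.1)]{GMX} and \cite[Theorem~4.8]{CDHS}. By always looking at the smaller side, we reduce it to the usual tree of a laminar family. As usual, $N(X)$ is the set of vertices outside $X$ with a neighbour in~$X$.

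\begin{lem}\label{lem:tree}
Every tight, nested, $\Aut(G)$-invariant separation system $\cN$ is the set of separations induced by some $\Aut(G)$-invariant tree-decomposition of~$G$.
\end{lem}

\begin{proof}
Let $\cL$ consist of $V$ and of the sets $X=A\sm B$ with $(A,B)\in\cN$ and $|A|\le|B|$. By tightness, we can recover $(A,B)$ from $X$ as $(X\cup N(X),\,V\sm X)$. We claim:
\begin{equation}\label{eq:lam}
\text{\em If $X,Y\in\cL$ meet or are joined by an edge, then $X\sub Y$ or $Y\sub X$.}
\end{equation}
This is clear if one of them is~$V$, so let $X$ come from $(A,B)$ and $Y$ from $(C,D)$. If these separations are comparable, then so are $X$ and~$Y$. If $(A,B)\le(D,C)$, then $X\sub D\sm C$ neither meets $Y$ nor sends an edge to it. Finally, if $(D,C)\le(A,B)$, then $|D|\le|A|\le|B|\le|C|\le|D|$. So $(A,B)=(D,C)$, and we are in the previous case. This proves~\eqref{eq:lam}.

Joining each $X\in\cL\sm\{V\}$ to the smallest member of $\cL$ that properly contains it therefore defines a tree $\cT$ on~$\cL$, with root $V$ at the top. For $v\in V$ let $X_v$ be the smallest member of $\cL$ containing~$v$. Define the part at $X$ by
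$$V_X:=\{v : X_v=X\}\cup N(X).$$

If $v\in N(X)$, then $X\subsetneq X_v$ by~\eqref{eq:lam}, and $v\in N(Y)$ for all $Y\in\cL$ with $X\sub Y\subsetneq X_v$. So the nodes whose parts contain $v$ form a subtree with top node~$X_v$. If $uv$ is an edge of~$G$, then by \eqref{eq:lam} we may assume that $X_u\sub X_v$. Either $X_u=X_v$ or $v\in N(X_u)$, so $u,v\in V_{X_u}$. We thus have a tree-decomposition. It is invariant because $\cL$ is.

Consider the edge from a node $X$ to its parent. The parts at the nodes $Y\sub X$ have union $X\cup N(X)$. A vertex $v$ lies in the part at some other node if and only if $X_v\not\sub X$, that is, $v\notin X$. So this edge induces $(X\cup N(X),\,V\sm X)$ and its inverse. These separations are exactly the members of~$\cN$.
\end{proof}

We shall also use the following standard observation.

\begin{lem}\label{lem:part}
In a tree-decomposition $(\cT,\cV)$ of adhesion at most~$k$, every $k$-inseparable set $U$ lies in exactly one part.
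\end{lem}

\begin{proof}
For each edge of $\cT$, exactly one side of the induced separation contains~$U$. Direct the edge towards that side, and let $t$ be a sink. A vertex $v\notin V_t$ occurs in the parts of only one component of $\cT-t$. The edge from that component to $t$ points to a side not containing~$v$, so $v\notin U$. Thus $U\sub V_t$. Conversely, all edges of $\cT$ point towards any node whose part contains~$U$, so there is only one such node.
\end{proof}

\section{\boldmath Separating the blocks}\label{sec:blocks}

We begin with the definition of robustness from~\cite{CDHS}, making the parameter $k$ explicit. A set $U$ is \emph{$K$-robust at level~$k$} if it is $k$-inseparable and there are no crossing separations $s=(A,B)$ and $t=(C,D)$ such that
\begin{equation}\label{eq:rob}
\begin{gathered}
|s|=k,\quad U\sub A,\quad |t|\le K,\quad t\text{ splits }U,\\
\text{and both $[AC]$ and $[AD]$ have order less than $k$.}
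\end{gathered}
\end{equation}
For $K\le k$ every $k$-inseparable set has this property, since no such $t$ splits it. A \emph{robust $k$-block} is one that is $K$-robust at level $k$ for all~$K$.

The \emph{rank} of a block is the least $k$ for which it is a $k$-block. A block given without a level is \emph{$K$-robust} if it is $K$-robust at the level of its rank. Two blocks $a,b$ are \emph{$K$-distinguishable} if neither contains the other and $\kappa(a,b)\le K$.

Our first lemma is a case of \cite[Lemma~6.2]{CDHS}, and its proof uses the same idea.

\begin{lem}\label{lem:level}
A set $U$ that is $K$-robust at level $k$ is $K$-robust at every level $\ell\le k$.
\end{lem}

\begin{proof}
Clearly $U$ is $\ell$-inseparable. Suppose that $(A,B)$ and $t=(C,D)$ satisfy \eqref{eq:rob} with $\ell$ in place of~$k$. As $|U|>k$ and $|U\cap B|\le\ell$, we can add $k-\ell$ vertices of $U\sm B$ to $B$ and obtain a separation $s=(A,B')$ of order~$k$. The orders of $[AC]$ and $[AD]$ grow by at most $k-\ell$, so $s$ and $t$ satisfy~\eqref{eq:rob}.

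No side of $t$ contains~$A$, because $t$ splits~$U$. No side of $t$ contains $B'$ either, since otherwise the $k$ vertices of $A\cap B'$ would lie in the separator of $[AC]$ or of $[AD]$. So $s$ and $t$ cross, contrary to the robustness of $U$ at level~$k$.
\end{proof}

An \emph{$a$--$b$ separation} is a separation $(A,B)$ with $a\sub A$ and $b\sub B$. The least order of such a separation is $\kappa(a,b)$. Call two blocks $a,b$ a \emph{$K$-pair} if $\kappa(a,b)\le K$ and both are $K$-robust at level $\kappa(a,b)$. This notion covers all the pairs that we have to distinguish:

\begin{lem}\label{lem:pairs}
\begin{enumerate}[\rm (i)]
\item Distinct $k$-blocks $a,b$ satisfy $\kappa(a,b)\le k$. If both are $K$-robust at level $k$, and $k\le K$, then they form a $K$-pair.
\item Any two $K$-distinguishable $K$-robust blocks $a,b$ form a $K$-pair.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), let $k$ be the smaller of the two ranks, say that of~$a$. In both cases $a$ is a $k$-block and $b\not\sub a$ is $k$-inseparable. By the maximality of~$a$, some separation of order at most $k$ splits $a\cup b$. It splits neither $a$ nor~$b$, so it or its inverse is an $a$--$b$ separation. Hence $\kappa(a,b)\le k$, and Lemma~\ref{lem:level} applies to both blocks.
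\end{proof}

We come to the main argument. An $a$--$b$ separation is \emph{optimal} if no $a$--$b$ separation costs less. In particular, it then has order $\kappa(a,b)$. Let
$$\cN_K:=\{\,s : s\text{ is an optimal $a$--$b$ separation for some $K$-pair }a,b\,\}.$$
The following theorem contains \cite[Theorem~6.3]{CDHS}.

\begin{thm}\label{thm:main}
For every $K\ge0$, the set $\cN_K$ is a tight, nested, $\Aut(G)$-invariant separation system. It contains an $a$--$b$ separation of order $\kappa(a,b)$ whenever $a,b$ form a $K$-pair; in particular, whenever they are $K$-distinguishable $K$-robust blocks, or distinct $K$-blocks.
\end{thm}

\begin{proof}
The second assertion holds by the definition of $\cN_K$ and Lemma~\ref{lem:pairs}. It is also clear that $\cN_K$ is invariant and closed under inversion.

Let $s=(A,B)$ be an optimal $a$--$b$ separation for a $K$-pair $a,b$, of order $\ell$ say. As $a$ and $b$ are $\ell$-inseparable, we have $a\not\sub B$ and $b\not\sub A$. So $s$ is proper. If some $v\in A\cap B$ had no neighbour in $A\sm B$, then $(A\sm\{v\},B)$ would be a separation of order $\ell-1$. Since it cannot split~$a$, it would be an $a$--$b$ separation, contradicting the optimality of~$s$. The same applies to $B\sm A$, so $s$ is tight.

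Now suppose that $s$ crosses an optimal $c$--$d$ separation $t=(C,D)$, where $c,d$ is also a $K$-pair. We may assume that $\cost s\le\cost t$, and hence $\ell\le|t|\le K$.

Since $c$ and $d$ are $|t|$-inseparable, $s$ has a side $X$ containing $c$ and a side $Y$ containing~$d$. Then $[XC]$ is a $c$--$d$ separation and $[YD]$ is a $d$--$c$ separation, so each costs at least $\cost t$. By Lemma~\ref{lem:corners}\,(ii), the corners opposite to these two cost less than $\cost s$, and so less than $\cost t$. Hence $[XC]$ and $[YD]$ are not opposite to each other, that is, $X=Y$. Exchanging the names of $A,a$ and $B,b$ if necessary, we may assume that $X=Y=B$. We have shown that
\begin{equation}\label{eq:key}
\cost{[BC]},\ \cost{[BD]}\ \ge\ \cost t
\qquad\text{and}\qquad
\cost{[AC]},\ \cost{[AD]}\ <\ \cost s.
\end{equation}
As $s$ is optimal, neither $[AC]$ nor $[AD]$ is an $a$--$b$ separation. So $a$ lies in neither $C$ nor~$D$, which means that
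\begin{equation}\label{eq:split}
\text{\em $t$ splits some pair $\{x,y\}\sub a$.}
\end{equation}

Since $a$ is $K$-robust at level~$\ell$, one of $[AC]$ and $[AD]$ has order at least~$\ell$. By symmetry, let this be $[AC]$. Then the opposite corner $q=[BD]$ has order at most $|t|$, by~\eqref{eq:mod}. Every pair split by $q$ is split by $s$ or~$t$, by Lemma~\ref{lem:corners}\,(i). But $q$ does not split $\{x,y\}$, because $x,y\in A$. Moreover, $\lambda(x,y)\ge\ell+1$ since $a$ is $\ell$-inseparable. Using~\eqref{eq:bound} we obtain
$$w(q)\ \le\ w(t)+w(s)-n^{2\ell+2}\ <\ w(t).$$
Thus $\cost q<\cost t$, which contradicts~\eqref{eq:key}.
\end{proof}

The version for tree-decompositions, \cite[Theorem~6.5]{CDHS}, now follows by contracting edges of a single tree.

\begin{thm}\label{thm:td}
For every $K\ge0$ there is a sequence $(\cT_k,\cV_k)_{k\ge0}$ of $\Aut(G)$-invariant tree-decompositions of $G$ such that, for every~$k$,
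\begin{enumerate}[\rm (i)]
\item $(\cT_k,\cV_k)\preccurlyeq(\cT_{k+1},\cV_{k+1})$;
\item $(\cT_k,\cV_k)$ has adhesion at most~$k$, and each $k$-inseparable set lies in exactly one of its parts;
\item if $k\le K$, then $(\cT_k,\cV_k)$ efficiently distinguishes any two $k$-blocks that are $K$-robust at level~$k$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:tree} to $\cN_K$. From the resulting decomposition obtain $(\cT_k,\cV_k)$ by contracting all the edges whose adhesion sets have more than $k$ vertices, and taking unions of the corresponding parts. This preserves invariance, and each remaining edge induces the same separation as before. So (i) holds, and (ii) follows from Lemma~\ref{lem:part}.

Let $a,b$ be as in~(iii). By Lemma~\ref{lem:pairs}\,(i) and Theorem~\ref{thm:main}, some edge of $\cT_k$ induces an $a$--$b$ separation $(A,B)$ of order $\kappa(a,b)\le k$. Since $a\not\sub B$ and $b\not\sub A$, this edge lies between the parts containing $a$ and~$b$.
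\end{proof}

For Theorem~1, take $K=k$ and recall that every $k$-block is $k$-robust at level~$k$. For Theorem~2, take $K=n$; there are no $k$-blocks with $k\ge n$.

\section{Outlook}\label{sec:outlook}

If only Theorem~1 is wanted, the proof becomes shorter still. When $a,b,c,d$ are all $k$-blocks, \eqref{eq:split} is already a contradiction. Up to that point we used only that the weights of pairs are positive and invariant, so they may all be taken to be~1. Thus, for Theorem~1, it suffices to select for any two $k$-blocks those separations $(A,B)$ of least order between them that minimize $|A\sm B|\cdot|B\sm A|$.

For Theorem~2 this simpler rule fails. The example below shows this, and it also explains the remark on entanglements made in the Introduction.

\begin{ex}
Take two complete graphs, on vertex sets $c$ and $d$ with $|c|=7$, $|d|=9$ and $|c\cap d|=4$. Add a vertex $z$ with three neighbours, two in $c\sm d$ and one, $y$ say, in $d\sm c$. Then $a:=\{z\}\cup N(z)$ and $b:=c\cup d$ are 3-blocks, while $c$ and $d$ are 5-blocks. All four are robust: $c$ and $d$ are never split, and $k$-blocks with at least $\lfloor 3k/2\rfloor$ vertices are robust by \cite[Lemma~6.1]{CDHS}.

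The only $a$--$b$ separation of least order is $s=(a,b)$. There are two $c$--$d$ separations of least order,
$$t=(c\cup\{z\},\,d\cup\{z\})\qquad\text{and}\qquad t'=(c\cup\{y,z\},\,d).$$
They split 15 and 16 pairs, respectively. So unit weights select~$t$, which crosses~$s$. Our weights select~$t'$, which is nested with~$s$, since $w(t)=15n^{10}$ and $w(t')=12n^{10}+4n^6$.

The two corners of $s$ and $t$ on the side $a$ have orders 3 and~2, so by the definition in~\cite{CK} any entanglement containing $s$ would contain one of them. But both corners are improper, whereas entanglements consist of proper separations. Hence $s$ lies in no entanglement of~$G$.
\end{ex}

Our weight depends on having finitely many vertices to count. The proofs in \cite{DHL,EKT1} also apply to abstract separation systems, and that in~\cite{EKT2} to infinite graphs. We leave open whether there is an equally explicit rule in those settings.

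\end{document}
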